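\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IU}{\mathbb{U}}
\newcommand{\cube}{\mathbb{F}_2^N}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\hgt}{hgt}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fld}{Fld}

\begin{document}

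\begin{center}
{\Large\bf On Optimal Resolutions of Supersymmetry\\[1mm]
Representations by Adinkras and Superfields}\\[4mm]
Claude. Autonomous unpublished manuscript\\[5mm]
{\bf ABSTRACT}\\[2mm]
\parbox{5.7in}{\parindent=2pc\noindent
The `Hanging Gardens' theorem of Doran, Faux, Gates, H\"ubsch, Iga and
Landweber describes the off-shell representations of $N$-extended worldline
supersymmetry that can be drawn as Adinkras. We remove the hypothesis that an
Adinkra exists. For $N\ge2$, every engineerable off-shell supermultiplet has a
resolution of length at most $N-2$ by Adinkras of explicitly given shapes. The
bound $N-2$ is optimal for every $N$, even if all Adinkras are allowed. We also
give a numerical criterion for a supermultiplet to be an Adinkra itself.

We then find the smallest superfield formulation of every Adinkra, of any
topology. It has one superfield for each source, and its constraints are counted
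by the components of a small graph attached to each vertex. It extends to a
two-sided exact sequence of unconstrained superfields, all of whose ranks are
minimal and are given by a topological formula.}
\end{center}

\section{Introduction}

An off-shell representation of supersymmetry in any dimension reduces to a
representation of $N$-extended supersymmetry on the worldline. Faux and Gates
\cite{FG} observed that many of the latter can be drawn as graphs, which they
named Adinkras. Doran, Faux, Gates, H\"ubsch, Iga and Landweber \cite{HG} then
proved two basic results. Their `Hanging Gardens' theorem
\cite[Theorem~4.1]{HG} recovers an Adinkra of given topology from the positions
and heights of its targets, or of its sources. Their Superderivative
Identification Algorithm \cite[Theorem~7.6]{HG} turns these data into a system
of constrained superfields, provided that one superfield of the same topology is
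already known. The topologies were later classified by doubly even codes
\cite{Codes}, and the proviso was taken up in Ref.~\cite{SF}. For the
combinatorics of the heights, see Refs.~\cite{Zhang,FGVW}.

Both results assume that there is an Adinkra to begin with. This often fails:
for $N\ge3$ there are supermultiplets without one \cite{HK}, and they occur in
continuous families \cite{Gen,ENSW}. It has long been expected that Adinkras
nevertheless serve as the fundamental representations from which all others are
built \cite[Remark~3.2]{Top}. The closest general result known to us is that of
Doran, H\"ubsch, Iga and Landweber \cite[Theorem~3.1]{Gen}: every supermultiplet
arises from a sum of valise Adinkras by repeatedly lowering linear combinations
of vertices. Each lowering is a non-local change of variables, and their number
grows with the size of the supermultiplet. More recently Eager, Noja, Senghaas
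and Walcher \cite{ENSW} related supermultiplets to complexes on a quadric, and
identified several non-adinkraic examples as extensions of Adinkras.

Our main result is an analogue of Hilbert's syzygy theorem, with Adinkras in the
place of free modules. For $N\ge2$, every engineerable off-shell supermultiplet
$M$ fits into an exact sequence
\begin{equation}\label{eMain}
 0\to P_{N-2}\to\cdots\to P_1\to P_0\to M\to0
\end{equation}
in which each $P_i$ is described by an Adinkra. All maps are local, no zero
modes are left over, and the length does not depend on the size of $M$. We also
prove that $N-2$ cannot be lowered, for any $N$.

Our second result concerns the passage from Adinkras to superfields. The
constraints of Ref.~\cite{HG} are highly redundant, as its authors point out,
and the exact sequence of superfields that they begin is completed there only
for $N\le2$. We give an explicit system for every Adinkra and prove that no
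system has fewer superfields or fewer constraints. We then determine the least
possible rank at every stage of the exact sequence, in both directions.

The algebraic methods are adapted from the theory of orders, of dimensions of
triangulated categories, and of monomial ideals. Their origins are indicated
where they are used.

The paper is arranged as follows. Section~\ref{sRev} fixes the language.
Section~\ref{sHG} attaches hanging data to an arbitrary supermultiplet, and
Theorem~\ref{tHG} decides from these whether it has an Adinkra.
Section~\ref{sSyz} constructs the sequence~\eqref{eMain} in Theorem~\ref{tSyz},
and shows in Theorem~\ref{tSharp} that its length is optimal.
Section~\ref{sSF} treats superfields: Theorem~\ref{tCon} gives the minimal
constraints, and Theorem~\ref{tSeq} the whole sequence. Section~\ref{sC}
concludes.

\section{Review of Supermultiplets and Adinkras}\label{sRev}

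\subsection{Supermultiplets and their fields}

Let $A$ be the real graded algebra generated by $D_1,\dots,D_N$ of degree $1$
and a central element $H$ of degree $2$, with relations
\begin{equation}
 D_ID_J+D_JD_I=2\,\delta_{IJ}\,H .
\end{equation}
Factors of $i$, and the signs that record statistics, are absorbed into the
definitions of the fields. We identify a word $z\in\cube$ with a subset of
$[N]=\{1,\dots,N\}$, and write $|z|$ for its weight, $z^c$ for its complement
and $e_I$ for the word $\{I\}$. The ordered products $D_z=\prod_{I\in z}D_I$
form a basis of $A$ over $\IR[H]$, so $A$ is Noetherian. The algebra
$\tA=A[H^{-1}]$ has the real basis
\begin{equation}\label{eMon}
 [z,t]:=H^{(t-|z|)/2}D_z\quad(t\equiv|z|\bmod2),\qquad
 [y,r]\,[z,t]=\pm[y+z,\,r+t],
\end{equation}
and $[z,t]\in A$ exactly when $t\ge|z|$. Let $A_+$ be the part of $A$ of
positive degree.

\begin{definition}
A {\em supermultiplet} is a $\IZ$-graded left $A$-module $M=\bigoplus_tM_t$
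that is free of finite rank over $\IR[H]$. It is {\em free} if it is a direct
sum of copies of $A$ with shifted gradings.
\end{definition}

These are the engineerable off-shell supermultiplets of
Refs.~\cite{Filt,Gen,ENSW}. The degree is the height, that is, twice the
engineering dimension, and bosons have even height. A graded submodule of a
supermultiplet is again a supermultiplet. Maps preserve degree unless we say
otherwise.

To pass to functions of time, let $H$ act on $C^\infty(\IR)$ as $\partial_\tau$.
For a finitely generated $A$-module $X$, graded or not, put
\begin{equation}
 \Fld(X)=\Hom_{\IR[H]}\bigl(X,C^\infty(\IR)\bigr),\qquad (Q_If)(x)=f(D_Ix).
\end{equation}
Then $\IU:=\Fld(A)$ is the space of unconstrained superfields. A superfield
$\Phi$ is recorded by its components $\Phi(a)=a\Phi|$, and superderivatives act
by $(b\Phi)(a)=\Phi(ab)$. If $X$ is the quotient of $A^n$ by the submodule
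generated by the rows of a matrix $(a_{jk})$, then $\Fld(X)$ is the solution
space of the constraints $\sum_ka_{jk}\Phi_k=0$.

The $\IR[H]$-module $C^\infty(\IR)$ is divisible, hence injective. Moreover
$\Fld(X)\ne0$ if $X\ne0$, since every linear differential equation of positive
order with constant coefficients has a nonzero solution. So $\Fld$ is exact and
faithful. Thus $A$-linear maps $X\to Y$ are the same as supersymmetric
differential operators $\Fld(Y)\to\Fld(X)$ with constant coefficients, and a
sequence of modules is exact precisely when the corresponding sequence of fields
is exact.

\subsection{Adinkras}

An engineerable Adinkra $\cA$, with its dashing, amounts to a supermultiplet
$M(\cA)$ together with a homogeneous $\IR[H]$-basis $V$ such that each $D_Iv$
lies in $\pm V$ or $\pm HV$ \cite{FG,Codes}. The elements of $V$ are the
vertices, and $\hgt v$ is the degree of $v$. The vertex occurring in $D_Iv$ is
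joined to $v$ by an edge of color $I$ and is denoted $v+e_I$. This defines an
action of $\cube$ on $V$. The elements
\[
 v_t:=H^{(t-\hgt v)/2}\,v\qquad(t\ge\hgt v,\ \ t\equiv\hgt v\bmod2)
\]
form a real basis of $M(\cA)$, and $D_Iv_t=\pm(v+e_I)_{t+1}$.

A vertex is a {\em source} if all its neighbors are higher, and a {\em target}
if all are lower. A {\em valise} is an Adinkra with just two, adjacent, heights.
A supermultiplet is {\em adinkraic} if it is isomorphic to some $M(\cA)$. We
allow disconnected Adinkras, so finite direct sums of adinkraic supermultiplets
are adinkraic. A connected Adinkra has $V\cong\cube/C$, where the code $C$ is
{\em doubly even}: all its weights are divisible by $4$ \cite{Codes}.

\subsection{Duality}

Let $a\mapsto a^T$ be the anti-automorphism of $A$ that fixes each $D_I$. The
dual $M^\vee=\Hom_{\IR[H]}(M,\IR[H])$ is a supermultiplet, with
$(af)(m)=f(a^Tm)$, and $M^{\vee\vee}=M$. Exact sequences of free
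$\IR[H]$-modules split, so duality preserves them. In the dual basis $\{v^*\}$
one sees that $M(\cA)^\vee=M(\cA^\vee)$, where $\cA^\vee$ is $\cA$ turned upside
down.

Let $\ell:A\to\IR[H]$ extract the coefficient of $D_{[N]}$, and define signs
$\sigma_z$ by $D_zD_{z^c}=\sigma_zD_{[N]}$.

\begin{lemma}\label{lFrob}
The map $b\mapsto\bigl(a\mapsto\ell(a^Tb)\bigr)$ is an isomorphism
$A\to A^\vee$, up to a shift of degree. For every $f\in M^\vee$, the map
\begin{equation}\label{eHat}
 \hat f:M\to A,\qquad \hat f(m)=\sum_z\sigma_z\,f(D_zm)\,D_{z^c},
\end{equation}
is $A$-linear and satisfies $\ell(a\hat f(m))=f(am)$ for all $a\in A$.
\end{lemma}

\begin{proof}
We have $\ell(D_yD_{z^c})=\sigma_z\delta_{yz}$, so the pairing $\ell(ab)$ is
perfect over $\IR[H]$. This gives the first claim, and shows that $\hat f(m)$ is
the unique element with $\ell(a\hat f(m))=f(am)$ for all $a$. Uniqueness gives
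$\hat f(bm)=b\hat f(m)$.
\end{proof}

\section{A `Hanging Gardens' Theorem for Supermultiplets}\label{sHG}

The hanging data of Ref.~\cite{HG} refer to a chosen basis. In this section we
define them without one.

For a supermultiplet $M$, let $W=M/(H-1)M$, a vector space of dimension $\rk M$.
The $D_z$ induce operators $\gamma_z$ which make $W$ a module over the Clifford
algebra. Each $M_t$ injects into $W$, and we call its image $F_t$. Then
$F_t\subset F_{t+2}$ and $\gamma_zF_t\subset F_{t+|z|}$. Also $F_t=0$ for
$t\ll0$, and $W=F_t\oplus F_{t+1}$ for $t\gg0$. One recovers $M$ as
$\bigoplus_tF_t$, with $H$ acting by inclusion. This is the correspondence with
filtered Clifford supermodules of Ref.~\cite{Filt}.

Call $p:\cube\to\IZ$ a {\em profile} if $|p(z+e_I)-p(z)|=1$ for all $z$ and $I$.
A vertex $v$ of an Adinkra has the profile $p_v(z)=\hgt(v+z)$. Write $q\le p$ if
$p-q$ is everywhere even and non-negative, and put $p^x(z)=p(z+x)$. The periods
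of $p$ form a code $B_p=\{x:p^x=p\}$, all of whose words have even weight. For
any such even code $B$, let $\Gamma_B$ be the finite group
$\{\pm\gamma_x:x\in B\}$. Now define
\begin{equation}
 F(p)=\{w\in W:\ \gamma_zw\in F_{p(z)}\text{ for all }z\},\qquad
 W_p=F(p)\Big/\sum_{q<p}F(q).
\end{equation}
Since $\gamma_xF(p)=F(p^x)$, the space $W_p$ is a representation of
$\Gamma_{B_p}$.

\begin{lemma}\label{lMono}
Let $B$ be an even code. Every finite-dimensional real representation of
$\Gamma_B$ on which $-1$ acts as $-1$ has a basis that $\Gamma_B$ permutes up to
sign.
\end{lemma}

\begin{proof}
For $x,y\in B$ we have $\gamma_x^2=(-1)^{|x|/2}$ and
$\gamma_x\gamma_y=(-1)^{|x\cap y|}\gamma_y\gamma_x$. Fix an invariant inner
product and a maximal doubly even subcode $C\subset B$. The $\gamma_c$ with
$c\in C$ are commuting involutions, so they have a common eigenvector $w$.

We claim that $\gamma_xw\perp w$ for $x\in B\setminus C$. If $\gamma_x$
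anticommutes with some $\gamma_c$, the two vectors lie in different eigenspaces
of $\gamma_c$. Otherwise $x$ is orthogonal to $C$, and maximality forces
$|x|\equiv2\bmod4$. Then $\gamma_x^2=-1$, so $\gamma_x$ is skew, and the claim
follows again.

Hence the vectors $\gamma_xw$, for $x$ in a set of coset representatives of $C$
in $B$, are orthogonal. They are permuted up to sign by $\Gamma_B$. Pass to the
orthogonal complement of their span and repeat.
\end{proof}

\begin{theorem}\label{tHG}
Every supermultiplet $M$ satisfies $\sum_p\dim W_p\ge\rk M$.
\begin{enumerate}
\item Equality holds if and only if $M$ is adinkraic. In that case, for any
Adinkra of $M$, the vertices with profile $p$ give a basis of $W_p$.
\item Two adinkraic supermultiplets are isomorphic if and only if, for every
$p$, their spaces $W_p$ are isomorphic representations of $\Gamma_{B_p}$.
\end{enumerate}
\end{theorem}

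\begin{proof}
Choose an inner product on $W$ that is invariant under all $\gamma_z$, and
identify $W_p$ with the orthogonal complement of $\sum_{q<p}F(q)$ in $F(p)$.
Then $\gamma_xW_p=W_{p^x}$. If $F(q)\ne0$, all values of $q$ are at least the
lowest degree of $M$. So only finitely many $q\le p$ have $F(q)\neq0$, and
induction gives $F(p)=\sum_{q\le p}W_q$. For the profile $p(z)=t+|z|$ we have
$F(p)=F_t$, and $q\le p$ just means that $t-q(0)$ is even and non-negative.
Therefore
\begin{equation}\label{eFt}
 F_t=\sum_{q(0)\in\{t,\,t-2,\,\dots\}}W_q .
\end{equation}
In particular the $W_p$ span $W$, which proves the inequality.

If $M=M(\cA)$, then $F(p)$ is spanned by the vertices with $p_v\le p$. So the
vertices with $p_v=p$ give a basis of $W_p$, and equality holds.

Conversely, suppose equality holds, so that $W=\bigoplus_pW_p$. In each
translation class of profiles pick one $p$, and choose a basis of $W_p$ by
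Lemma~\ref{lMono}. Transport it to the other members of the class by the
$\gamma_x$, with $x$ running over coset representatives of $B_p$ in $\cube$. We
obtain a basis of $W$ that all $\gamma_z$ permute up to sign. Lift each basis
vector of $W_q$ to $M_{q(0)}$. By~\eqref{eFt} the lifts form an $\IR[H]$-basis
of $M$. Each $D_I$ takes a lift to $\pm1$ or $\pm H$ times another, so $M$ is
adinkraic.

In part 2, necessity is clear. For sufficiency, choose an isomorphism
$\phi_p:W_p\to W'_p$ for one $p$ in each translation class, and set
$\phi(\gamma_xw)=\gamma_x\phi_p(w)$ for $w\in W_p$. This is well defined because
$\phi_p$ commutes with $\Gamma_{B_p}$. It is an isomorphism of Clifford modules,
and it matches the filtrations by~\eqref{eFt}.
\end{proof}

Both sides of the inequality are additive under direct sums, which gives:

\begin{corollary}
A direct summand of an adinkraic supermultiplet is adinkraic.
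\end{corollary}

\begin{remark}
The code $B_p$ is the `node choice group' of Ref.~\cite[Section~4]{Cliff}, where
its maximal doubly even subcodes are used to decide which Adinkras describe the
same supermultiplet. Lemma~\ref{lMono} and part 2 are a version of that
analysis. The new point is that $W_p$ is defined for every supermultiplet, and
that it detects whether an Adinkra exists.
\end{remark}

\section{The Syzygy Theorem}\label{sSyz}

We now turn to the supermultiplets for which the inequality of
Theorem~\ref{tHG} is strict. Throughout this section $N\ge2$.

\subsection{Truncated cubes}

Picture the Adinkra of an unconstrained superfield, and lower every vertex above
level $k+1$ until it rests on level $k$ or $k+1$. For $0\le k\le N-1$ this gives
a cubical Adinkra $\cT_k$, with heights
\begin{equation}
 \hgt z=\begin{cases}
  |z| & \text{if }|z|\le k,\\
  k   & \text{if }|z|>k\text{ and }|z|\equiv k\bmod2,\\
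  k+1 & \text{otherwise.}
 \end{cases}
\end{equation}
Its supermultiplet is
\begin{equation}
 R_k:=A+\tA_{\ge k}\ \subset\ \tA .
\end{equation}
The useful fact about these shapes is that each $R_k$ is a {\em ring}, as is
clear from the degrees. They form a chain
\[
 A=R_{N-1}\subset R_{N-2}\subset\cdots\subset R_0=\tA_{\ge0}.
\]
We say that a supermultiplet $X$ is an $R_k$-module if $R_kX\subset X$ inside
$X[H^{-1}]$.

\begin{theorem}[Syzygy Theorem]\label{tSyz}
Every supermultiplet $M$ has an exact sequence
\[
 0\to P_{N-2}\to\cdots\to P_1\to P_0\to M\to0
\]
with all $P_i$ adinkraic. Apart from a free summand of $P_0$, one may take $P_i$
to be a sum of shifted copies of $M(\cT_{N-2-i})$ for $i<N-2$, and $P_{N-2}$ to
be a sum of valises.
\end{theorem}

\begin{proof}
{\em Step 1: $M$ is the direct sum of a free supermultiplet and an
$R_{N-2}$-module.} By~\eqref{eMon}, $R_{N-2}=A+\IR\,H^{-1}D_{[N]}$. So if $M$ is
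not an $R_{N-2}$-module, there is a homogeneous $m\in M$ with
$D_{[N]}m\notin HM$. Extend $D_{[N]}m$ to a homogeneous $\IR[H]$-basis of $M$,
and let $f$ be its coordinate function. For degree reasons $f(D_zm)=0$ when
$z\ne[N]$, so $\hat f(m)=1$ by~\eqref{eHat}. Thus $\hat f$ maps $M$ onto a
shifted copy of $A$, which splits off. The rank drops each time we do this, so
the process stops.

{\em Step 2: for $k\ge1$, every $R_k$-module $X$ has an exact sequence
$0\to Z\to P\to X\to0$, with $P$ a sum of shifted copies of $R_k$ and $Z$ an
$R_{k-1}$-module.} Since $k\ge1$, the degree zero part of $R_k$ is $\IR$. Let
$\fm$ be the part of positive degree. Choose homogeneous elements of $X$ whose
classes form a basis of $X/\fm X$, and let $\pi:P\to X$ be the resulting map
from a free $R_k$-module. It is onto because $X$ is bounded below. Its kernel
$Z$ lies in $\fm P$, because $\pi$ is an isomorphism modulo $\fm$. Now
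\[
 R_{k-1}\,\fm\ \subset\ A\,\fm+\tA_{\ge k-1}\,\tA_{\ge1}\ \subset\
 \fm+\tA_{\ge k}\ =\ \fm .
\]
So for $r\in R_{k-1}$ and $y\in Z$ we have $ry\in\fm P\subset P$. After
inverting $H$, the map $\pi$ is $\tA$-linear, so $\pi(ry)=r\pi(y)=0$. Hence
$ry\in Z$.

{\em Step 3: every $R_0$-module $X$ is a sum of valises.} The algebra $E=\tA_0$
is spanned by the finite group $\{\pm[z,0]\}$, which is $\Gamma_B$ for the code
$B$ of all even words. Also $\tA_j=D_1^jE=ED_1^j$ for $j\ge0$. Thus $D_1X_{t-1}$
is an $E$-submodule of $X_t$, and it has an $E$-stable complement $S_t$. Since
$D_1$ is injective on $X$,
\[
 X=\bigoplus_t\ \bigoplus_{j\ge0}D_1^jS_t ,
\]
and each inner sum is an $A$-submodule. Choose a basis $V_t$ of $S_t$ by
Lemma~\ref{lMono}. Then $V_t\cup D_1V_t$ is an $\IR[H]$-basis of the inner sum,
and for $v\in V_t$,
\[
 D_Iv=D_1(H^{-1}D_1D_I)v\in\pm D_1V_t,\qquad
 D_I(D_1v)=H(H^{-1}D_ID_1)v\in\pm HV_t .
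\]
So this basis is a valise.

To finish, split off the free part of $M$ by Step~1. Apply Step~2 to the rest
with $k=N-2$, then to the kernel with $k=N-3$, and so on down to $k=1$. After
these $N-2$ steps the kernel is an $R_0$-module, and Step~3 applies.
\end{proof}

Applying $\Fld$ to the sequences for $M$ and, after dualizing, for $M^\vee$, we
obtain the statement in terms of fields.

\begin{corollary}
For every supermultiplet $M$ there are adinkraic $P_i$, $P'_i$ and exact
sequences of supersymmetric differential operators
\begin{gather*}
 0\to\Fld(M)\to\Fld(P_0)\to\cdots\to\Fld(P_{N-2})\to0,\\
 0\to\Fld(P'_{N-2})\to\cdots\to\Fld(P'_0)\to\Fld(M)\to0 .
\end{gather*}
\end{corollary}

So every supermultiplet is a constrained Adinkra with a finite tower of Bianchi
identities. It is also a gauge quotient of an Adinkra with a finite tower of
ghosts for ghosts.

\begin{remark}
Resolving modules along a chain of over-rings is an idea from the theory of
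orders; see Iyama \cite{Iyama} and Leuschke \cite{Leuschke}. Step~1 is the
rejection lemma for Gorenstein rings, which goes back to Bass \cite{Bass}.
Truncations of algebras such as $A$ also appear as tilting objects in
Ref.~\cite{IKU}. What makes the method apply here is that the over-rings are
themselves Adinkras.
\end{remark}

\subsection{The bound is optimal}

The proof above uses very few shapes, while the number of Adinkras grows doubly
exponentially with $N$. One might hope for shorter resolutions using the others.
We show that there are none, even when kernels, cokernels and extensions may be
mixed at will.

\begin{definition}
We define inductively when a supermultiplet is {\em built in $n$ layers}.
\begin{enumerate}
\item An adinkraic supermultiplet, of any size, is built in one layer.
\item If two terms of a short exact sequence of supermultiplets are built in $a$
and $b$ layers, the third is built in $a+b$ layers.
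\item A direct summand of a supermultiplet built in $n$ layers is built in $n$
layers.
\end{enumerate}
\end{definition}

A resolution of length $k$ by adinkraic supermultiplets builds $M$ in $k+1$
layers. So $N-1$ layers always suffice.

Put $d=N-2$. For $x\in\IC^N$ let $D(x)=\sum_Ix_ID_I\in A_\IC=A\otimes\IC$. Then
$\{D(x),D(y)\}=2(x\cdot y)H$, where the dot product is complex bilinear. Regard
$\xi\in\IC^d$ as the vector $(0,0,\xi)\in\IC^N$, and set
\begin{equation}
 w=\tfrac12(1,-i,0,\dots,0),\qquad
 u(\xi)=(1,i,0,\dots,0)+\xi-\tfrac12(\xi\cdot\xi)\,w .
\end{equation}
Then $u(\xi)\cdot u(\xi)=w\cdot w=0$ and $u(\xi)\cdot w=1$. Choose
$\alpha\in\IC^d$ with coordinates algebraically independent over $\IQ$, and let
\begin{equation}
 S=A_\IC\big/A_\IC\,D(u(\alpha)),
\end{equation}
regarded as a real module. Its fields are those of one complex superfield
subject to the single constraint $D(u(\alpha))\Phi=0$.

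\begin{theorem}\label{tSharp}
The module $S$ is a supermultiplet of rank $2^N$, and it cannot be built in
fewer than $N-1$ layers. In particular, it has no resolution by adinkraic
supermultiplets of length less than $N-2$.
\end{theorem}

\begin{proof}
Let $\cO$ be the localization of $\IC[\xi_1,\dots,\xi_d]$ at the point $\alpha$.
It is a regular local ring with residue field $\IC$ and regular parameters
$\eta_j=\xi_j-\alpha_j$. For a supermultiplet $X$, let $L(X)$ be the complex
$X\otimes_\IR\cO$ with differential $D(u(\xi))$. The functor $L$ takes short
exact sequences to distinguished triangles in the derived category of $\cO$.

Call a morphism in this category a {\em ghost} if it induces zero on cohomology.
Say that a complex $Y$ has property $(G_n)$ if every composite
\[
 Y\to Y_0\to Y_1\to\cdots\to Y_n
\]
whose last $n$ arrows are ghosts is zero. This property passes to shifts and to
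direct summands, and it implies $(G_{n+1})$.

{\em Step 1: if $X$ is adinkraic, then $L(X)$ has $(G_1)$.} In the basis $v_t$,
the differential has entries in $\IQ(i)[\xi]$. No nonzero polynomial over
$\IQ(i)$ vanishes at $\alpha$, so $\cO$ contains the {\em field}
$K=\IQ(i)(\xi)$. Thus $L(X)$ is obtained by extension of scalars from a complex
of $K$-vector spaces. It is therefore homotopy equivalent to a complex of free
$\cO$-modules with zero differential. A morphism out of such a complex is
determined by its effect on cohomology, which proves $(G_1)$.

{\em Step 2: if $X$ is built in $n$ layers, then $L(X)$ has $(G_n)$.} Since
triangles can be rotated, it suffices to consider a triangle
$Y'\to Y\to Y''\to Y'[1]$ in which $Y'$ has $(G_a)$ and $Y''$ has $(G_b)$, and
to show that $Y$ has $(G_{a+b})$. A map out of $Y$ followed by $a$ ghosts
vanishes on $Y'$. So it factors through $Y''$, and $b$ further ghosts kill it.

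{\em Step 3: a shift of the residue field is a direct summand of $L(S)$.} Write
$u=u(\alpha)$, and let $f_j$ be the $(j+2)$-nd standard basis vector of $\IC^N$
minus $\alpha_jw$. The $f_j$ are orthonormal and orthogonal to $u$ and $w$, and
\[
 u(\xi)=u+\sum_j\eta_jf_j-\tfrac12(\eta\cdot\eta)\,w .
\]
Let $A'\subset A_\IC$ be the $\IC[H]$-subalgebra generated by the $D(f_j)$. The
ordered square-free products of $D(w),D(f_1),\dots,D(f_d),D(u)$ form a
$\IC[H]$-basis of $A_\IC$. Since $D(u)^2=0$, those ending in $D(u)$ span
$A_\IC D(u)$. Hence $S\cong A'\oplus D(w)A'$, which is free of rank $2^N$ over
$\IR[H]$.

The complex $L(S)=S\otimes_\IR\cO$ has $S\otimes_\IC\cO$ as a direct summand.
Write an element $b+D(w)c$ of the latter as $(b,c)$, with
$b,c\in A'\otimes_\IC\cO$, and put $\delta=\sum_j\eta_jD(f_j)$. The differential
is
\[
 (b,c)\longmapsto
 \bigl(\delta b+2Hc,\ -\tfrac12(\eta\cdot\eta)\,b-\delta c\bigr).
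\]
So $(b,c)\mapsto b\bmod H$ is a surjective chain map onto
$(A'/HA')\otimes_\IC\cO$ with differential $\delta$. As $A'/HA'$ is an exterior
algebra, this is the Koszul complex of $\eta_1,\dots,\eta_d$, whose only
cohomology is one copy of $\IC$. The kernel of the chain map is acyclic. Indeed,
a cycle $(Hb',c)$ must have $c=-\frac12\delta b'$, and is then the boundary of
$(0,\frac12b')$. This completes Step~3.

For $d=0$ there is nothing more to prove, so let $d\ge1$. Since $\cO$ is
regular, $\Ext_\cO^*(\IC,\IC)$ is an exterior algebra on $d$ classes of degree
one. These are morphisms $\IC\to\IC[1]$, hence ghosts, and their product is
nonzero. So $\IC$ does not have $(G_d)$, and by Step~3 neither does $L(S)$. By
Step~2, $S$ needs at least $d+1=N-1$ layers.
\end{proof}

\begin{remark}
The complex $L(X)$ is a localization of the Koszul duality complex studied in
Ref.~\cite{ENSW}. Bounding a number of cones by ghost maps at a general point is
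a method of Rouquier \cite{Rouquier} and Oppermann \cite{Oppermann}. The only
property of Adinkras used above is that their transformation rules have rational
coefficients. So the bound $N-2$ cannot be improved by admitting any other
building blocks with that property.
\end{remark}

\section{Minimal Superderivative Constraints for all $N$}\label{sSF}

We now describe the Adinkras themselves by superfields. Here $N\ge1$, and $\cA$
is an engineerable Adinkra of any topology. A system of constraints
$\sum_ka_{jk}\Phi_k=0$, with $a_{jk}\in A$, {\em describes} $\cA$ if its
solution space is equivalent to $\Fld(M(\cA))$ by mutually inverse
supersymmetric differential operators with constant coefficients. By
Section~\ref{sRev}, this says that the matrix $(a_{jk})$ is a presentation of
$M(\cA)$. We do not require the constraints or the operators to be homogeneous.

\subsection{Descent graphs}

Hanging an Adinkra from its sources supplies generators. Relations arise where
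two ascending paths reach the same vertex, unless the anticommutation of the
$D_I$ already accounts for the coincidence. The following graph records when it
does.

\begin{definition}
The {\em descent graph} of a vertex $v$ has as its nodes the colors $I$ with
$\hgt(v+e_I)=\hgt v-1$. Two nodes $I,J$ are joined if
$\hgt(v+e_I+e_J)=\hgt v-2$. Let $c(v)$ be its number of connected components,
and put
\begin{equation}
 n_0(\cA)=\#\{\text{sources}\},\qquad
 n_1(\cA)=\sum_{v\text{ not a source}}\bigl(c(v)-1\bigr).
\end{equation}
\end{definition}

For a node $I$, define the sign $\epsilon(v,I)$ by
$D_I(v+e_I)=\epsilon(v,I)\,v$. The system of constraints is obtained as follows.
\begin{enumerate}
\item Take one superfield $\Phi_s$ for each source $s$.
\item For every other vertex $v$, choose one color from each component of its
descent graph, say $I_1,\dots,I_{c(v)}$.
\item Working upwards, define the abbreviation
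$\Phi_v:=\epsilon(v,I_1)\,D_{I_1}\Phi_{v+e_{I_1}}$.
\item Impose the constraints
\begin{equation}\label{eCon}
 \Phi_v=\epsilon(v,I_j)\,D_{I_j}\Phi_{v+e_{I_j}},\qquad j=2,\dots,c(v).
\end{equation}
\end{enumerate}

\begin{theorem}\label{tCon}
The system~\eqref{eCon}, which has $n_0(\cA)$ superfields and $n_1(\cA)$
constraints, describes $\cA$. Any system of $r$ constraints on $n$ superfields
that describes $\cA$ satisfies
\[
 n\ge n_0(\cA),\qquad r\ge n_1(\cA)+\bigl(n-n_0(\cA)\bigr).
\]
\end{theorem}

We prove the first assertion now, and the inequalities in the next subsection.

\begin{proof}[Proof of the first assertion]
Let $X$ be the $A$-module with generators $x_s$ and relations~\eqref{eCon}.
Define $x_v$ as in item 3, and put $x_{v,t}=H^{(t-\hgt v)/2}x_v$. There is a
surjection $\pi:X\to M(\cA)$ with $\pi(x_{v,t})=v_t$. We claim that
\begin{equation}\label{eClaim}
 D_I\,x_{v+e_I,\,t-1}=\pm x_{v,t}
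\end{equation}
whenever the left side is defined. Then the $x_{v,t}$ span a submodule that
contains the generators, so they span $X$. As $\pi$ takes them to a basis, it is
an isomorphism.

We prove~\eqref{eClaim} by induction on $t$. If $t>\hgt v$, the inductive
hypothesis gives $D_Ix_{v,t-2}=\pm x_{v+e_I,t-1}$, and we apply $D_I$ to both
sides. If $t=\hgt v$, then $I$ is a node of the descent graph. Put
$y_I=\epsilon(v,I)D_Ix_{v+e_I}$, so that $\pi(y_I)=v$. If $I$ and $J$ are
joined, the inductive hypothesis shows that $y_I$ and $y_J$ both equal
$\pm D_ID_Jx_{v+e_I+e_J}$. Applying $\pi$ shows that the signs agree. So $y_I$
is constant on each component. By item 3 and~\eqref{eCon}, it equals $x_v$ on
all of them.
\end{proof}

\subsection{The two-sided sequence of superfields}

For each basis element $v_t$, let $\Pi(v,t)$ be the finite set of pairs
$(z,r)\in\cube\times\IZ$, other than $(0,t)$, such that
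\[
 \hgt(v+z)\le r\le t-|z|,\qquad r\equiv t-|z|\bmod2 .
\]
Order it by $(z,r)\le(z',r')$ if $|z+z'|\le r'-r$. Define
\begin{equation}\label{eBetti}
 \beta_i(\cA)=\sum_{v_t}\dim\widetilde H_{i-1}\bigl(\Pi(v,t);\IR\bigr).
\end{equation}
Here $\widetilde H$ is the reduced homology of the simplicial complex of chains,
with $\widetilde H_{-1}(\emptyset;\IR)=\IR$.

\begin{lemma}\label{lTor}
We have $\beta_i(\cA)=\dim\Tor_i^A(\IR,M(\cA))<\infty$, where $\IR=A/A_+$.
Moreover $\beta_0=n_0$ and $\beta_1=n_1$.
\end{lemma}

\begin{proof}
The Tor groups are finite-dimensional because $A$ is Noetherian. They are the
homology of the bar complex $A_+^{\otimes i}\otimes M(\cA)$, whose differential
is the alternating sum of the products of adjacent factors.

Fix $v_t$. For $x=(z,r)$ in $\Pi(v,t)\cup\{(0,t)\}$ put $g_x=[z,t-r]$, a unit of
$\tA$. If $x>y$, then $g_x^{-1}g_y$ is a monomial of $A_+$ up to sign. Also
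$g_x^{-1}v_t=\pm(v+z)_r\in M(\cA)$. To a chain $x_1>\dots>x_i$ in $\Pi(v,t)$
assign the tensor
\[
 g_{x_1}\otimes g_{x_1}^{-1}g_{x_2}\otimes\cdots\otimes
 g_{x_{i-1}}^{-1}g_{x_i}\otimes g_{x_i}^{-1}v_t ,
\]
and to the empty chain assign $v_t$. Up to sign, every tensor product of basis
elements arises exactly once in this way: its total product determines $v_t$,
and its partial products determine the chain. Multiplying the $j$-th factor by
the next one deletes $x_j$. So the bar complex is the direct sum of the
augmented chain complexes of the $\Pi(v,t)$, shifted by one. This proves the
formula.

Suppose $t>\hgt v$. Then $\Pi(v,t)$ contains all the pairs $(e_I,t-1)$. Every
element lies below one of them, and they all lie above $(0,t-2)$. So $\Pi(v,t)$
is nonempty and connected, and contributes to neither $\beta_0$ nor $\beta_1$.

Suppose $t=\hgt v$. Since $\hgt(v+z)\ge t-|z|$, the poset consists of the pairs
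$(z,t-|z|)$ with $z\ne0$ and $\hgt(v+z)=t-|z|$, ordered by reverse inclusion of
$z$. These $z$ are the faces of a simplicial complex whose $1$-skeleton is the
descent graph. It is empty if $v$ is a source, and has $c(v)$ components
otherwise.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{tCon}]
Extend the presentation $A^r\to A^n\to M(\cA)\to0$ to a free resolution, and
tensor with $\IR$. The resulting map $\IR^r\to\IR^n$ has a cokernel of dimension
$n_0$, hence rank $n-n_0$. Its kernel has dimension at least $n_1$.
\end{proof}

\begin{theorem}\label{tSeq}
Put $\beta_i=\beta_i(\cA)$ and $\beta_i^\vee=\beta_i(\cA^\vee)$. There is an
exact sequence of unconstrained superfields and superderivative operators
\begin{equation}\label{eSeq}
 \cdots\to\IU^{\beta_2^\vee}\to\IU^{\beta_1^\vee}\to\IU^{\beta_0^\vee}
 \xrightarrow{\ \Delta\ }\IU^{\beta_0}\to\IU^{\beta_1}\to\IU^{\beta_2}\to\cdots
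\end{equation}
in which the image of $\Delta$ is $\Fld(M(\cA))$ and the next map is the
system~\eqref{eCon}. The map $\Delta$ solves these constraints in terms of one
prepotential $U_y$ for each target $y$:
\begin{equation}\label{ePre}
 \Phi_s=\sum_{y}\ \sum_{z:\ s+z=y}\pm\,
 \partial_\tau^{(\hgt s+|z|-\hgt y)/2}\,D_{z^c}\,U_y .
\end{equation}
The sign is $\sigma_z$ times the sign with which $y$ occurs in $D_zs$.

All the ranks are minimal. That is, any exact sequences of supersymmetric
operators
\[
 0\to\Fld(M(\cA))\to\IU^{m_0}\to\IU^{m_1}\to\cdots,\qquad
 \cdots\to\IU^{m'_1}\to\IU^{m'_0}\to\Fld(M(\cA))\to0
\]
have $m_i\ge\beta_i$ and $m'_i\ge\beta_i^\vee$ for every $i$.
\end{theorem}

\begin{proof}
Write $M=M(\cA)$. By Lemma~\ref{lTor}, the minimal graded free resolution of $M$
has ranks $\beta_i$. It may be taken to begin with the
presentation~\eqref{eCon}, which is homogeneous and has the minimal ranks.
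Likewise $M^\vee$ has a minimal resolution of ranks $\beta_i^\vee$, whose
generators map to the $y^*$, for $y$ a target of $\cA$. Dualize the latter, and
identify $A^\vee$ with $A$ by Lemma~\ref{lFrob}. This gives an exact sequence
$0\to M\to A^{\beta_0^\vee}\to A^{\beta_1^\vee}\to\cdots$, whose first map has
the components $\widehat{y^*}$. Splice the two sequences at $M$ and apply $\Fld$
to obtain~\eqref{eSeq}. Evaluating~\eqref{eHat} at $f=y^*$ and $m=s$
gives~\eqref{ePre}.

A sequence with ranks $m_i$ comes from a free resolution of $M$, not necessarily
graded. Tensoring it with $\IR$ gives $m_i\ge\dim\Tor_i^A(\IR,M)=\beta_i$. A
sequence with ranks $m'_i$ gives, after dualizing, a free resolution of
$M^\vee$, and the same argument applies.
\end{proof}

Thus the two forms of the `Hanging Gardens' theorem have separate meanings in
superspace. The sources count constrained superfields, and the targets count
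prepotentials. The gauge parameters number $n_1(\cA^\vee)$, and are read off
from the descent graphs of the inverted Adinkra.

\begin{remark}
Formula~\eqref{eBetti} is an analogue of the formulas of Hochster
\cite{Hochster} for monomial ideals and of Laudal and Sletsj{\o}e \cite{LS} for
monoid algebras. The existence of minimal resolutions is general algebra, and
their connection with supermultiplets through Koszul duality is developed in
Ref.~\cite{ENSW}. What is added here is their evaluation on the graph. Note that
the ranks do not depend on the dashing.
\end{remark}

\subsection{Examples}

\paragraph{The chiral multiplet.}
Take $N=4$ and the Adinkra with $(2|4|2)$ vertices on its three levels. Each
fermion has $c=2$, and the descent graph of each top boson is a $4$-cycle. So we
find two real superfields and four real constraints, which are
$\bar D_{\dot\alpha}\Phi=0$. Inverting the Adinkra gives two real prepotentials
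and four real gauge parameters, as in $\Phi=\bar D^2U$.

\paragraph{Adinkras with one source.}
Let $C$ be a doubly even code, and give each coset in $\cube/C$ the height equal
to its least weight. The descent graph of a coset is the union of the complete
graphs on its words of least weight. Table~\ref{tab} lists the cosets with
$c>1$ for some standard codes, and the resulting minimal numbers of constraints.
In each listed coset the words of least weight are pairwise disjoint. For the
Golay code these cosets are the sextets \cite{CS}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lclr@{}}
\toprule
Code & $N$ & Cosets with $c>1$ & $n_1$\\
\midrule
$d_4$ & 4 & $3$ with $c=2$ & 3\\
$d_6$ & 6 & $6$ with $c=2$, and $1$ with $c=3$ & 8\\
$\{0^8,1^8\}$ & 8 & $35$ with $c=2$ & 35\\
$e_8$ & 8 & $7$ with $c=4$ & 21\\
Golay & 24 & $1771$ with $c=6$ & 8855\\
\bottomrule
\end{tabular}
\caption{Minimal numbers of constraints for Adinkras with one source.}
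\label{tab}
\end{table}

Construction~3.15 of Ref.~\cite{SF}, in its arXiv version, imposes self-duality
conditions for a set of generators of $C$ only. For $d_4$ and $\{0^8,1^8\}$ this
agrees with the table. For $d_6$ and $e_8$ it yields $6$ and $12$ constraints,
and Theorem~\ref{tCon} shows that these are too few to describe the Adinkra
exactly. For $d_6=\langle111100,001111\rangle$ one must add
$D_1D_5\Phi=\pm D_2D_6\Phi$ and $D_1D_6\Phi=\pm D_2D_5\Phi$. The existence
statement conjectured in Ref.~\cite[Conjecture~7.7]{HG} and asserted in
Ref.~\cite{SF} is correct, and is contained in Theorem~\ref{tCon}.

\paragraph{A multiplet without an Adinkra.}
For $N=3$, the Adinkra $(3|4|1)$ of the superfields $D_I\Phi$ has $n_0=3$ and
$n_1=5$. These are the five constraints found in Ref.~\cite{HG}. They generate a
supermultiplet $(5|8|3)$, which was left unidentified there and is the
non-adinkraic gauge quotient of Ref.~\cite{HK}. It is generated by its lowest
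level, and has too few levels to have a free summand. Since $\cT_1$ is
$(1|4|3)$, Theorem~\ref{tSyz} resolves it as
\[
 0\to(0|12|12)\to(1|4|3)^{\oplus5}\to(5|8|3)\to0,
\]
where the kernel is a valise.

\section{Conclusions}\label{sC}

Adinkras do not exhaust the off-shell representations of worldline
supersymmetry, but they resolve all the engineerable ones. For $N\ge2$, a
resolution of length $N-2$ always exists, and a single complex superfield with
one generic first-order constraint already requires this length. The
supermultiplets of length zero are recognized by Theorem~\ref{tHG}. For each of
these, Theorems~\ref{tCon} and~\ref{tSeq} determine from the graph the smallest
system of superfields, constraints, prepotentials and gauge parameters.

Our results concern the algebra without central charges, with a fixed basis of
supercharges. They do not classify all supermultiplets: the continuous
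parameters are moved into the maps of the sequence~\eqref{eMain}. Nor do they
decide which supermultiplets come from higher dimensions. It would be
interesting to know whether that property can be read off from these maps.

\end{document}
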